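\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\KL}{\mathsf{KL}}

\title{Fundamental limits of multi-view community detection:\\ a short proof by fractional moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
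Yang, Lin and Sen gave formulas for the limiting mutual information and the optimal estimation errors in a multi-view spiked matrix model. We derive these limits from one Gaussian comparison inequality for fractional moments of the likelihood ratio. An exponent near one bounds the free energy from below. An exponent near zero bounds it from above and, at the same time, locates the overlaps. The proof needs no perturbation, cavity computation, or concentration of the free energy. It also shows that the stated formula for the implicit labels is false for some priors. We prove that formula under a sign condition, which holds in the motivating models and is necessary whenever every layer has positive overlap. In the latter case we find the correct limit for all priors. The results extend to block models with diverging degrees.
\end{abstract}

\section{Introduction}

When several networks are observed on one population, their community structures are typically different but correlated. Yang, Lin and Sen \cite{YLS} introduced a model for such data which covers multilayer, dynamic and partially labeled block models. Their main theorem \cite[Theorem 1.1]{YLS} expresses three quantities through a finite-dimensional variational problem: the mutual information, the error in estimating the labels of each layer, and the error in estimating implicit labels which no layer observes directly.

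This paper makes two contributions.
\begin{itemize}
\item[(i)] We give a short, self-contained proof in which all three limits are read off from one pair of inequalities, Proposition~\ref{prop:main}.
\item[(ii)] We correct the third formula. Each layer determines its labels only up to a global sign, and the formula can fail when these signs are not identifiable.
\end{itemize}

\subsection{A general model}

Let $p$ be any probability law on $\{\pm1\}^L\times\{\pm1\}^{L_1}\times\mathcal Z$, where $\mathcal Z$ is a measurable space. Draw $(X_i,Y_i,Z_i)$, $i\in[n]$, independently from $p$. These are the layer labels, the implicit labels and the side information of vertex $i$. Given $\lambda\in[0,\infty)^L$, one observes $\bZ=(Z_i)_i$ and
\begin{equation}\label{eq:model}
A^{(l)}_{ij}=\sqrt{\lambda_l/n}\,X_i^{(l)}X_j^{(l)}+W^{(l)}_{ij},\qquad i<j,\quad l\in[L],
\end{equation}
with independent standard normal noise. Diagonal entries carry no information and are omitted. For $\mathbf U\in\{\pm1\}^n$ a column of $\bX$ or $\bY$, the estimation error is
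\[
\MMSE(\mathbf U)=\frac{2}{n(n-1)}\sum_{i<j}\E\big(U_iU_j-\E[U_iU_j\mid\bA,\bZ]\big)^2 .
\]
Throughout, we fix one implicit coordinate $k\in[L_1]$, adjoining a constant label if $L_1=0$. We put $\Lambda=\sum_l\lambda_l$, $(u,u')_\lambda=\sum_l\lambda_lu_lu'_l$ and $\|u\|_\lambda^2=(u,u)_\lambda$. The symbol $\odot$ is the entrywise product.

\medskip\noindent\textbf{Effective Scalar Channel:}
For $q\in[0,\infty)^L$, consider a single vertex $(X,Y,Z)\sim p$ observed through $Z$ and
\begin{equation}\label{eq:scalar}
A'=\sqrt{\lambda\odot q}\odot X+W',\qquad W'\sim\mathcal N(0,I_L).
\end{equation}
Overlaps may be negative, so we define the associated functionals for all $m\in\R^L$:
\begin{gather*}
w_m(x,y)=p(x,y\mid Z)\exp\sum_l\Big(\lambda_lm_lX^{(l)}x^{(l)}+\sqrt{\lambda_l|m_l|}\,W'_lx^{(l)}-\frac{\lambda_l|m_l|}{2}\Big),\\
\phi(m)=\E\log\sum_{x,y}w_m(x,y)-\frac{\|m\|_\lambda^2}{4},\qquad
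\kappa(m)=\E\bigg[Y^{(k)}\,\frac{\sum_{x,y}y^{(k)}w_m(x,y)}{\sum_{x,y}w_m(x,y)}\bigg].
\end{gather*}
Both functions are continuous, by dominated convergence. For $q\ge0$, the function $\phi(q)$ is the objective $\mathcal F(\lambda,q)-\sum_l\lambda_l(q_l^2+2q_l)/4$ of \cite{YLS}, and $\kappa(q)=\E[Y^{(k)}\E(Y^{(k)}\mid A',Z)]$. Set
\[
\phi^*=\sup_{q\ge0}\phi(q),\qquad \Psi(m,s)=\phi(m)-\tfrac12\big(s-\kappa(m)\big)^2 .
\]

\subsection{Main Results}

Write $v=(\bx,\by)$ for a configuration of all labels, and $p(v\mid\bZ)=\prod_ip(x_i,y_i\mid Z_i)$. The likelihood ratio of $(\bA,\bZ)$ against the null model $(\bW,\bZ)$ is
\begin{equation}\label{eq:LR}
\cL=\sum_vp(v\mid\bZ)\exp\sum_l\sum_{i<j}\Big(\sqrt{\lambda_l/n}\,A^{(l)}_{ij}x_i^{(l)}x_j^{(l)}-\frac{\lambda_l}{2n}\Big).
\end{equation}
Its summands are proportional to the posterior, whose averages we denote by $\langle\cdot\rangle$. The overlaps of $v$ with the truth are
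\[
R=\frac1n\sum_ix_i\odot X_i\in[-1,1]^L,\qquad S=\frac1n\sum_iy_i^{(k)}Y_i^{(k)}\in[-1,1].
\]

\begin{Proposition}\label{prop:main}
For every $\lambda\in[0,\infty)^L$ we have $\Psi\le\phi^*$. Moreover, there is $C=C(L,\lambda)$ such that for all $n\ge2$,
\begin{equation}\label{eq:sandwich}
\phi^*-\frac{\Lambda}{4n}\;\le\;\frac1n\E\log\cL\;\le\;\E\langle\Psi(R,S)\rangle+C\sqrt{\frac{\log n}{n}} .
\end{equation}
\end{Proposition}

Thus the free energy $\frac1n\E\log\cL$ tends to $\phi^*$, and the overlaps must lie near the maximizers of $\Psi$. The main theorem spells out these two facts.

\begin{Theorem}\label{thm:main}
The following hold in the model \eqref{eq:model}.
\begin{itemize}
\item[(i)] For every $\lambda\in[0,\infty)^L$,
\[
\frac1nI(\bX,\bY;\bA,\bZ)=I(X,Y;Z)+\frac\Lambda4-\phi^*+O\Big(\sqrt{\frac{\log n}{n}}\Big).
\]
\item[(ii)] For all $\lambda\in(0,\infty)^L$ outside a Lebesgue null set $D$, the function $\phi$ has exactly one maximizer $q^*$ on $[0,\infty)^L$, and
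\[
\lim_{n\to\infty}\MMSE(\bX^{(l)})=1-(q^*_l)^2,\qquad l\in[L].
\]
\item[(iii)] Let $\lambda\in(0,\infty)^L\setminus D$ and take $q=q^*$ in \eqref{eq:scalar}. Put $\eta(a,z)=\E[Y^{(k)}\mid A'=a,Z=z]$. Let $\Sigma$ be the group of those $\sigma\in\{\pm1\}^L$ for which $(\sigma\odot A',Z)$ has the law of $(A',Z)$. Then
\begin{equation}\label{eq:implicit}
\lim_{n\to\infty}\MMSE(\bY^{(k)})=1-\kappa(q^*)^2,
\end{equation}
provided that each $\sigma\in\Sigma$ admits a constant $\varepsilon_\sigma\in\{\pm1\}$ with
\begin{equation}\label{eq:sign}
\eta(\sigma\odot A',Z)=\varepsilon_\sigma\,\eta(A',Z)\quad\text{almost surely.}
\end{equation}
If all $q_l^*>0$, this sign condition is also necessary for \eqref{eq:implicit}, and with or without it,
\begin{equation}\label{eq:corrected}
\lim_{n\to\infty}\MMSE(\bY^{(k)})=1-\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\kappa(\sigma\odot q^*)^2 .
\end{equation}
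\end{itemize}
\end{Theorem}

\begin{Remark}\label{rem:scope}
Parts (i) and (ii) are those of \cite[Theorem 1.1]{YLS}, with a rate added and without the assumption of uniform marginals. Part (iii) of that theorem asserts \eqref{eq:implicit} unconditionally, which is false by Section~\ref{sec:counter}. When \eqref{eq:sign} fails and some $q_l^*$ vanishes, we do not identify the limit of $\MMSE(\bY^{(k)})$. We show only that its limit points lie between $1-\kappa(q^*)^2$ and $1-\min_{\sigma\in\Sigma}\kappa(\sigma\odot q^*)^2$.
\end{Remark}

In the block model, $\bA$ is replaced by graphs $\bG^{(1)},\dots,\bG^{(L)}$. Given the labels, edges are independent, and $ij$ is an edge of $\bG^{(l)}$ with probability $a_l/n$ if $X_i^{(l)}=X_j^{(l)}$ and $b_l/n$ otherwise. Here $a_l,b_l$ may vary with $n$, and $d_l=(a_l+b_l)/2$.

\begin{Proposition}\label{prop:graph}
Suppose that for each $l$,
\[
d_l(1-d_l/n)\to\infty,\qquad \lambda_{l,n}:=\frac{(a_l-b_l)^2}{4d_l(1-d_l/n)}\to\lambda_l .
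\]
Then Theorem~\ref{thm:main} holds with $\bG$ in place of $\bA$, and with error $o(1)$ in part (i).
\end{Proposition}

\subsection{Related Literature}

\paragraph{Multi-view models:}
The proof in \cite{YLS} follows Lelarge and Miolane \cite{LM}. Part (i) uses Guerra's interpolation \cite{Gue,KXZ}, an erasure perturbation and the Aizenman--Sims--Starr scheme. Part (ii) differentiates the free energy, and part (iii) adds an auxiliary layer, a second interpolation and a second cavity computation. Formulas for the mutual information in more general models are known by adaptive interpolation \cite{BM,BR,Ree} and by Hamilton--Jacobi equations \cite{CMX}. These methods rest on concentration of the free energy and of the overlap in an enriched model. Unlike ours, they reach non-convex interactions. Chen and Issa \cite{CI} identify the limiting overlap in the presence of a nondegenerate linear side channel, which removes the sign ambiguity studied here.

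\paragraph{Short proofs for one layer:}
The closest work, and the simplest earlier proof we know, is that of El Alaoui and Krzakala \cite{EK}, who compute the free energy of a single spiked matrix with a bounded prior. From them we take the decomposition according to the overlap $m$ with the truth, and the choice $q=|m|$. They use a separate interpolation for each bound, two concentration estimates (over the noise and over the signal), and a third interpolation, between priors, to handle negative $m$. Here one comparison gives both bounds. The fractional moment factorizes over vertices, which makes both concentration estimates unnecessary, and negative overlaps are handled by the positivity of relative entropy. The same inequality then yields the estimation errors. Bounds at fixed overlap, combined with concentration, were used to locate the overlap in \cite{EKJ}.

\paragraph{Tools:}
Lemma~\ref{lem:kahane} is a case of Kahane's convexity inequality \cite{Kah}; we include its proof. Talagrand \cite{Tal} applied Guerra's interpolation to fractional moments of spin glass partition functions. Bounding a sum through its fractional powers is a classical device, familiar from Gallager's coding bound \cite{Gal}. Almost everywhere uniqueness comes from convexity, as in \cite{LM,YLS}. Proposition~\ref{prop:graph} uses Lindeberg's method, as in \cite{KM,DAM,YLS}.

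\medskip\noindent\textbf{Organization:}
Section~\ref{sec:examples} examines the sign condition on examples. Section~\ref{sec:free} proves Proposition~\ref{prop:main}, and Section~\ref{sec:proofs} deduces the remaining results.

\medskip\noindent\textbf{Notation:}
Constants $C$ depend only on $L$ and $\lambda$, and may change between lines. Relative entropy is written $\KL$, and $|m|=(|m_l|)_l$.

\section{Implications for Representative Models}\label{sec:examples}

\subsection{Multilayer, Dynamic and Partially Labeled SBM}

The dynamic and partially labeled models of \cite{YLS} have no implicit label, so only parts (i) and (ii) concern them. In the multilayer model there is no side information, $Y$ is a uniform sign, and the $X^{(l)}$ are copies of $Y$ flipped independently with probability $\rho$. If $\rho=1/2$, then $\eta=0$. Otherwise, the identity
\[
\E[A'_lA'_j]=(1-2\rho)^2\sqrt{\lambda_lq^*_l\lambda_jq^*_j},\qquad l\ne j,
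\]
forces every $\sigma\in\Sigma$ to be constant on $\{l:q^*_l>0\}$. The function $\eta$ depends only on these coordinates, and it is odd because $(X,Y)$ and $(-X,-Y)$ have the same law. So \eqref{eq:sign} always holds, and the formulas of \cite[Theorem 1.1]{YLS} are valid in all three models.

\subsection{A Counterexample}\label{sec:counter}

Take $L=2$, $L_1=1$ and no side information. Let $X^{(1)},X^{(2)}$ be independent uniform signs, and let $Y$ be one of them, chosen by a fair coin. All marginals are uniform, as \cite{YLS} requires.

Reveal both matrices $\bX^{(l)}\bX^{(l)\top}$ without noise, which can only decrease the error. For $i\neq j$,
\[
\E[Y_iY_j\mid\bX]=\tfrac14\big(X_i^{(1)}+X_i^{(2)}\big)\big(X_j^{(1)}+X_j^{(2)}\big).
\]
The flip $\bX^{(1)}\mapsto-\bX^{(1)}$ preserves the law of $\bX$ and the revealed matrices, and negates the cross terms. The best estimate of $Y_iY_j$ is therefore $\frac14(X_i^{(1)}X_j^{(1)}+X_i^{(2)}X_j^{(2)})$, whose second moment is $1/8$. Hence
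\[
\MMSE(\bY)\ge 7/8\qquad\text{for all $n\ge2$ and all $\lambda$.}
\]
On the other hand, $\phi(q^*)\ge\phi(\mathbf 1)$ and \eqref{eq:phiMI} below give $\|\mathbf 1-q^*\|_\lambda^2\le8\log2$. As $\min_l\lambda_l\to\infty$, the scalar channel thus becomes noiseless, and $\kappa(q^*)\to\E[\E(Y\mid X)^2]=1/2$. The right side of \eqref{eq:implicit} tends to $3/4$. So \eqref{eq:implicit} fails whenever both $\lambda_l$ are large, and enlarging the null set $D$ cannot repair it.

\section{The Limiting Free Energy}\label{sec:free}

We first show that $\Psi\le\phi^*$. We then prove a comparison inequality, and apply it once for each side of \eqref{eq:sandwich}.

\subsection{Signs in the Scalar Channel}

Fix $q\ge0$ and $\sigma\in\{\pm1\}^L$. In the channel \eqref{eq:scalar}, let $P_q$ and $P_q^\sigma$ be the laws of $(A',Z)$ and $(\sigma\odot A',Z)$, and let $\eta_q(a,z)=\E[Y^{(k)}\mid A'=a,Z=z]$. The density of $P_q$ with respect to the law of $(W',Z)$ is
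\[
\ell_q(a,z)=\sum_{x,y}p(x,y\mid z)\exp\sum_l\Big(\sqrt{\lambda_lq_l}\,a_lx^{(l)}-\frac{\lambda_lq_l}{2}\Big),
\]
and that of $P_q^\sigma$ is $\ell_q(\sigma\odot a,z)$. Since $I(X;A'\mid Z)=\frac12\sum_l\lambda_lq_l-\E\log\ell_q(A',Z)$, we have
\begin{equation}\label{eq:phiMI}
\phi(q)=\E\log\ell_q(A',Z)-\frac{\|q\|_\lambda^2}{4}=\frac{\Lambda-\|\mathbf 1-q\|_\lambda^2}{4}-I(X;A'\mid Z).
\end{equation}

\begin{Lemma}\label{lem:signs}
We have
\[
\phi(\sigma\odot q)=\phi(q)-\KL(P_q\,\|\,P_q^\sigma),\qquad
\kappa(\sigma\odot q)=\E\big[\eta_q(A',Z)\,\eta_q(\sigma\odot A',Z)\big].
\]
In particular, $\Psi\le\phi^*$.
\end{Lemma}

\begin{proof}
In $w_{\sigma\odot q}$, replace $W'$ by $\sigma\odot W'$, which has the same law. The weights become the summands of $\ell_q(\sigma\odot A',Z)$. Hence
\[
\phi(q)-\phi(\sigma\odot q)=\E\log\frac{\ell_q(A',Z)}{\ell_q(\sigma\odot A',Z)},\qquad
\kappa(\sigma\odot q)=\E\big[Y^{(k)}\eta_q(\sigma\odot A',Z)\big].
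\]
The first expression is the relative entropy. In the second, condition on $(A',Z)$.
\end{proof}

\subsection{A Gaussian Comparison}

For $q\ge0$ and fresh independent standard normals $W'_{il}$, define the Gaussian fields
\[
g(v)=\sum_l\sum_{i<j}\sqrt{\lambda_l/n}\,W^{(l)}_{ij}x_i^{(l)}x_j^{(l)},\qquad
h(v)=\sum_l\sum_i\sqrt{\lambda_lq_l}\,W'_{il}\,x_i^{(l)}.
\]
With $r=\frac1n\sum_ix_i\odot x_i'$, their covariances are $\E g(v)g(v')=\frac12(n\|r\|_\lambda^2-\Lambda)$ and $\E h(v)h(v')=n(q,r)_\lambda$. Because $\|r-q\|_\lambda^2\ge0$,
\begin{equation}\label{eq:cov}
\Delta(v,v'):=\E h(v)h(v')-\E g(v)g(v')\le2c_q,\qquad c_q:=\frac{n\|q\|_\lambda^2+\Lambda}{4}.
\end{equation}
For weights $w\ge0$ and a centered Gaussian field $f$, put $M_f(w)=\sum_vw(v)e^{f(v)-\frac12\E f(v)^2}$.

\begin{Lemma}\label{lem:kahane}
For deterministic weights $w\ge0$ and $0<\alpha<1$,
\[
\E\,M_g(w)^\alpha\le e^{\alpha(1-\alpha)c_q}\,\E\,M_h(w)^\alpha .
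\]
\end{Lemma}

\begin{proof}
Assume $w\not\equiv0$. Let $f_t=\sqrt t\,g+\sqrt{1-t}\,h$, and write $M=M_{f_t}(w)$, with summands $M(v)$. For $0<t<1$ we have $\E\dot f_t(v)f_t(v')=-\frac12\Delta(v,v')$. Gaussian integration by parts gives
\begin{align*}
\frac{d}{dt}\E M^\alpha
&=\alpha\sum_v\E\Big[M^{\alpha-1}M(v)\Big(\dot f_t(v)+\tfrac12\Delta(v,v)\Big)\Big]\\
&=\frac{\alpha(1-\alpha)}{2}\sum_{v,v'}\Delta(v,v')\,\E\big[M^{\alpha-2}M(v)M(v')\big]
\;\le\;\alpha(1-\alpha)c_q\,\E M^\alpha ,
\end{align*}
by \eqref{eq:cov}. These steps are justified because the sums are finite and the integrands grow at most exponentially. Now integrate $\frac{d}{dt}\log\E M^\alpha$ over $(0,1)$.
\end{proof}

We apply the lemma conditionally on $(\bX,\bY,\bZ)$, with weights that factorize over vertices. In both applications $M_h(w)$ is then a product of $n$ i.i.d.\ random variables.

\subsection{Lower Bound: Exponent Near One}

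Fix $q\ge0$ and $0<\theta<1$, and take $w=p(\cdot\mid\bZ)$. Under the null model $\cL$ equals $M_g(w)$, while $M_h(w)=\prod_i\ell_q(W'_i,Z_i)$. We change measure to the null, apply Lemma~\ref{lem:kahane} with $\alpha=1-\theta$, and change measure back:
\[
\E\cL^{-\theta}=\E M_g(w)^{1-\theta}
\le e^{\theta c_q}\big(\E\,\ell_q(W',Z)^{1-\theta}\big)^n
=e^{\theta c_q}\big(\E\,\ell_q(A',Z)^{-\theta}\big)^n .
\]
By Jensen's inequality, $\E\log\cL\ge-\theta^{-1}\log\E\cL^{-\theta}$. Letting $\theta\downarrow0$ gives
\[
\E\log\cL\ge n\,\E\log\ell_q(A',Z)-c_q=n\phi(q)-\Lambda/4 .
\]
The supremum over $q$ is the left inequality in \eqref{eq:sandwich}.

\subsection{Upper Bound: Exponent Near Zero}

Substituting \eqref{eq:model} into \eqref{eq:LR} shows that $\cL$ equals $M_g$ evaluated at the weights $p(v\mid\bZ)\,e^{(n\|R\|_\lambda^2-\Lambda)/2}$. The pair $(R,S)$ lies in a fixed grid of $(n+1)^{L+1}$ points. For a grid point $(m,s)$, let $\cL_{m,s}$ be the part of the sum $\cL$ on which $(R,S)=(m,s)$. Put $b=s-\kappa(m)\in[-2,2]$. Comparing summands on that set, and then adding the remaining nonnegative terms, we get
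\[
\cL_{m,s}\le e^{-n\|m\|_\lambda^2/2-nbs}\,M_g(w),\qquad w(v)=p(v\mid\bZ)\,e^{n(m,R)_\lambda+nbS}.
\]
For $q=|m|$, the variable $M_h(w)$ is a product of $n$ independent copies of $e^U$, where
\[
U=\log\sum_{x,y}w_m(x,y)\,e^{b\,y^{(k)}Y^{(k)}} .
\]
Lemma~\ref{lem:kahane} with $\alpha=\theta\in(0,1)$ therefore yields
\begin{equation}\label{eq:slice}
\log\E\cL_{m,s}^\theta\le-n\theta\Big(\frac{\|m\|_\lambda^2}{4}+bs\Big)+\frac{\theta\Lambda}{4}+n\log\E e^{\theta U}.
\end{equation}
Since $|U|\le C(1+\sum_l|W'_l|)$, the inequality $e^t\le1+t+t^2e^{|t|}$ gives $\log\E e^{\theta U}\le\theta\,\E U+C\theta^2$. As a function of $b$, the variable $U$ has second derivative at most $1$, this being the variance of a sign. By Taylor's formula at $b=0$,
\[
\E U\le\phi(m)+\frac{\|m\|_\lambda^2}{4}+b\,\kappa(m)+\frac{b^2}{2}.
\]
Insert these bounds into \eqref{eq:slice}. As $b\kappa(m)-bs+b^2/2=-b^2/2$, we obtain
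\[
\log\E\cL_{m,s}^\theta\le n\theta\,\Psi(m,s)+\theta\Lambda/4+Cn\theta^2 .
\]

Finally, set
\[
T=\sum_{m,s}e^{-n\Psi(m,s)}\cL_{m,s}=\cL\,\big\langle e^{-n\Psi(R,S)}\big\rangle .
\]
Use Jensen's inequality and $(\sum_ju_j)^\theta\le\sum_ju_j^\theta$ for $u_j\geq0$, and choose $\theta=\sqrt{(\log n)/n}$:
\begin{equation}\label{eq:T}
\E\log T\le\frac1\theta\log\E T^\theta\le\frac{(L+1)\log(n+1)}{\theta}+\frac\Lambda4+Cn\theta\le C\sqrt{n\log n}.
\end{equation}
By Jensen's inequality again, $\log T\ge\log\cL-n\langle\Psi(R,S)\rangle$. This gives the right inequality in \eqref{eq:sandwich}, and Proposition~\ref{prop:main} is proved.\qed

\section{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:graph}}\label{sec:proofs}

\subsection{Mutual Information and MMSE}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Let $\cL_0$ be the exponential in \eqref{eq:LR} evaluated at $\bx=\bX$. It is the likelihood ratio of $\bA$ given the labels. The chain rule gives
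\begin{equation}\label{eq:MI}
I(\bX,\bY;\bA,\bZ)=nI(X,Y;Z)+\E\log\cL_0-\E\log\cL .
\end{equation}
Here $\E\log\cL_0=(n-1)\Lambda/4$, and Proposition~\ref{prop:main} gives $\E\log\cL=n\phi^*+O(\sqrt{n\log n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
For $\lambda\in(0,\infty)^L$, a maximizer exists by continuity and \eqref{eq:phiMI}. Put $\gamma=\lambda\odot q$ and $t_l=1/\lambda_l$. The quantity $\psi(\gamma)=\E\log\ell_q(A',Z)$ depends on $\gamma$ alone, so
\[
\phi^*=\max_{\gamma\ge0}\Big[\psi(\gamma)-\frac14\sum_lt_l\gamma_l^2\Big]
\]
is a finite convex function of $t\in(0,\infty)^L$. It is thus differentiable almost everywhere. Each maximizer $\gamma$ provides the subgradient $(-\gamma_l^2/4)_l$, so the maximizer is unique at points of differentiability. The exceptional $t$ correspond to a null set $D$ of $\lambda$.

Fix $\lambda\notin D$. Let $\nu$ be any subsequential weak limit of the law of $(R,S)$ under $\E\langle\cdot\rangle$, on the compact cube $[-1,1]^{L+1}$. Since $\Psi$ is continuous and $\Psi\le\phi^*$, \eqref{eq:sandwich} forces $\Psi=\phi^*$ $\nu$-almost surely. By Lemma~\ref{lem:signs}, this means that
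\begin{equation}\label{eq:support}
\nu\ \text{ is supported on }\ \big\{\big(\sigma\odot q^*,\,\kappa(\sigma\odot q^*)\big):\sigma\in\Sigma\big\}.
\end{equation}
The squared error for a pair $i\ne j$ in layer $l$ is $1-\E\langle x_i^{(l)}x_j^{(l)}X_i^{(l)}X_j^{(l)}\rangle$, and likewise for $\bY^{(k)}$. Summing over pairs,
\begin{equation}\label{eq:mmse}
\MMSE(\bX^{(l)})=\frac{n}{n-1}\big(1-\E\langle R_l^2\rangle\big),\qquad
\MMSE(\bY^{(k)})=\frac{n}{n-1}\big(1-\E\langle S^2\rangle\big).
\end{equation}
On the set \eqref{eq:support} we have $R_l^2=(q_l^*)^2$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
For $\sigma\in\Sigma$, both $\eta(A',Z)$ and $\eta(\sigma\odot A',Z)$ have second moment $\kappa(q^*)$. By Lemma~\ref{lem:signs},
\[
\E\big(\eta(A',Z)\pm\eta(\sigma\odot A',Z)\big)^2=2\kappa(q^*)\pm2\kappa(\sigma\odot q^*).
\]
So $|\kappa(\sigma\odot q^*)|\le\kappa(q^*)$, with equality exactly when \eqref{eq:sign} holds for $\sigma$. Together with \eqref{eq:support} and \eqref{eq:mmse}, this proves \eqref{eq:implicit} under the sign condition, and the bounds in Remark~\ref{rem:scope}.

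Now suppose that all $q_l^*>0$. Convolution with a Gaussian is injective on measures, so each $\sigma\in\Sigma$ satisfies $p(\sigma\odot x\mid Z)=p(x\mid Z)$ almost surely. Multiplying every $x_i$ by $\sigma$ also leaves the likelihood unchanged, and hence preserves the posterior law of $\bx$. The law of $R$ is therefore $\Sigma$-invariant, and $\nu$ is uniform on the set \eqref{eq:support}. This proves \eqref{eq:corrected}. The average there equals $\kappa(q^*)^2$ only if every term does, which gives the necessity of \eqref{eq:sign}.
\end{proof}

\subsection{Universality}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
For $e=(l,i,j)$ with $i<j$, let $\chi_e(v)=x_i^{(l)}x_j^{(l)}$. Take independent edges of probability $\pi_l=d_l/n$ as the null model, and put $\delta_l=(a_l-b_l)/(2n)$. The likelihood ratio of observation $e$ in the two models is
\[
f_e^{\bA}=e^{\beta_e\chi_e-\lambda_l/(2n)},\quad\beta_e=\sqrt{\lambda_l/n}\,A^{(l)}_{ij};
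\qquad
f_e^{\bG}=1+\xi_e\chi_e,\quad\xi_e=\frac{\delta_l\,(G^{(l)}_{ij}-\pi_l)}{\pi_l(1-\pi_l)}.
\]
We claim that, conditionally on $(\bX,\bY,\bZ)$ and uniformly over weights $w\ge0$ with $w\not\equiv0$,
\begin{equation}\label{eq:lindeberg}
\E\log\sum_vw(v)\prod_ef_e^{\bG}(v)=\E\log\sum_vw(v)\prod_ef_e^{\bA}(v)+o(n).
\end{equation}

Sample $\bA$ and $\bG$ independently given the labels, and exchange the factors one at a time. At step $e$, let $u\in[-1,1]$ be the mean of $\chi_e$ under the normalized weights formed by $w$ and all other factors. It is independent of $(\beta_e,\xi_e)$. Write $\chi=X_i^{(l)}X_j^{(l)}$. There are $O(n^2)$ steps, so it suffices to show that, uniformly in $u$, both
\[
\E\log(1+u\xi_e)\qquad\text{and}\qquad\E\log(\cosh\beta_e+u\sinh\beta_e)-\frac{\lambda_l}{2n}
\]
equal $\frac{\lambda_l}{n}(u\chi-u^2/2)+o(1/n)$.

For the first, $\xi_e^2\le\lambda_{l,n}/(d_l(1-d_l/n))=o(1)$. Under the null, $\xi_e$ has mean zero and variance $\lambda_{l,n}/n$, and its true law has density $1+\chi\xi_e$. Thus $\E\xi_e=\chi\lambda_{l,n}/n$, $\E\xi_e^2=\lambda_l/n+o(1/n)$ and $\E|\xi_e|^3=o(1/n)$. Expanding the logarithm gives the required value. For the second, $\beta_e\sim\mathcal N(\chi\lambda_l/n,\lambda_l/n)$, and
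\[
\log(\cosh\beta+u\sinh\beta)=u\beta+\tfrac12(1-u^2)\beta^2+O(|\beta|^3)
\]
uniformly in $u$ and $\beta$, because this is the cumulant generating function of a sign with mean $u$. Taking expectations proves \eqref{eq:lindeberg}.

Apply \eqref{eq:lindeberg} to the weights $p(v\mid\bZ)$, $p(v\mid\bZ)e^{-n\Psi(R,S)}$ and $\mathbf 1\{v=(\bX,\bY)\}$. Each of $\E\log\cL$, $\E\log T$ and $\E\log\cL_0$ changes by $o(n)$ on passing to graphs. By the lower bound and \eqref{eq:T}, the inequalities \eqref{eq:sandwich} then hold for graphs with errors $o(1)$. The identities \eqref{eq:MI} and \eqref{eq:mmse} and the sign invariance of the likelihood hold in both models, so the proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\end{document}
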